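\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\izfr}{IZF${}_R$}
\newcommand{\bv}[1]{\llbracket #1 \rrbracket}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\dom}{\mathrm{dom}}

\title{Double Complements for Arbitrary Boolean Algebras\\ in Intuitionistic Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Powell interpreted ZF in \izfr, intuitionistic set theory with Replacement, by adding the Axiom of Double Complement. This axiom is unprovable. We determine whether it becomes provable when double negation is replaced by truth in a suitable complete Boolean algebra. The answer depends on the order of quantifiers. \izfr\ proves that for every set there is an algebra in which that set has a double complement. It follows that \izfr\ proves Collection whenever witnesses are unique up to equality in all Boolean-valued universes. However, assuming the consistency of Gitik's model, it is consistent even with Collection that no one algebra works for all sets. The consistency strength of \izfr\ remains open.
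\end{abstract}

\section{Introduction}

Zermelo--Fraenkel set theory has two standard intuitionistic versions. One of them, IZF, contains the Collection schema and is equiconsistent with ZF \cite{friedman73}. The other, \izfr, contains Replacement in its place. It has the existence property \cite{myhill} and does not prove Collection \cite{fs85}. Whether \izfr\ has the consistency strength of ZF is a long-standing open problem.

The difficulty lies in the uniqueness hypothesis of Replacement. A negative translation must also translate equality, so a witness which is unique in the translated sense is determined only up to a coarse equivalence relation. Replacement can still be applied if the equivalence classes are sets. Powell \cite{powell} secured this by the \emph{Axiom of Double Complement}:
\[
\text{(DCom)}\qquad \text{for every set } a, \text{ the class } \{x \mid \lnot\lnot\, x\in a\} \text{ is a set.}
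\]
He interpreted ZF in \izfr\ + (DCom). Unfortunately, (DCom) is not provable even in IZF \cite{jh}.

Double negation is only one way to reach classical logic. Every complete Boolean algebra $B$ assigns a value $\bv{x\in a}_B$ to membership, and thus gives each set $a$ a \emph{$B$-double complement}
\[
a^B=\{x \mid \bv{x\in a}_B=1\}.
\]
Powell's axiom says that these classes are sets when $B$ is the algebra of $\lnot\lnot$-stable truth values. Other algebras can distinguish sets which double negation identifies, and so they can have smaller double complements. This raises the question whether a better choice of algebra makes the axiom a theorem. We answer it in both of its readings.
\begin{enumerate}[(1)]
\item \izfr\ proves that for every $a$ there is $B$ such that $a^B$ is a set (Corollary \ref{local}). The algebra is given explicitly.
\item If ZF + ``every limit ordinal has cofinality $\omega$'' is consistent, then so is IZF + ``there is no $B$ such that $a^B$ is a set for every $a$'' (Theorem \ref{global}).
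\end{enumerate}

The first result has to overcome a circularity. To bound $a^B$ we need membership in the sense of $B$ to be well-founded. Well-foundedness of a relation can be tested in a Boolean algebra built from that relation, but here the relation already depends on the algebra. We assign to every set a \emph{type over $a$}. The types form a set which does not depend on any algebra, and they determine, in all algebras at once, how the rank of a set compares with the ranks up to that of $a$. It then suffices to test relations between types.

As a consequence, \izfr\ proves Collection for formulas whose witnesses are unique only in the Boolean-valued sense (Corollary \ref{coll}). Our results fall short of deciding the strength of \izfr: the algebra in (1) varies with $a$, and we obtain no interpretation of ZF. What (2) shows is that Powell's axiom cannot be proved for any fixed algebra, however it is chosen.

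We assume familiarity with intuitionistic set theory and with Heyting-valued models, as presented in \cite{grayson} or \cite[Chapter 8]{bell}. The paper is organized as follows. Section \ref{theory} fixes the theory and Section \ref{values} introduces Boolean values. In Section \ref{acc} we construct the algebras which test well-foundedness. The two results are proved in Sections \ref{bounded} and \ref{indep}. Related work is discussed in Section \ref{related}.

\section{\izfr}\label{theory}

The theory \izfr\ is formulated in intuitionistic first-order logic with equality. Its axioms are Extensionality, Pairing, Union, Infinity, Power Set, Separation for all formulas, and the following schemas, in which parameters are allowed:
\begin{itemize}
\item (IND) $(\forall x.\ (\forall y\in x.\ \phi(y))\to\phi(x))\to\forall x.\ \phi(x)$,
\item (REPL) $(\forall x\in a\ \exists! y.\ \phi(x,y))\to\exists b\ \forall x\in a\ \exists y\in b.\ \phi(x,y)$.
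\end{itemize}
Collection is (REPL) with $\exists$ in place of $\exists!$, and IZF is \izfr\ with Collection. Classes are given by formulas with parameters. By Separation, a class contained in a set is a set. Until the end of Section \ref{bounded} we work in \izfr.

We use definitions by recursion along a relation $\prec$ which satisfies the induction schema and in which the predecessors of each object form a set. These do not require Collection. One shows by induction on $x$ that the recursion equation has exactly one solution on the least set containing $x$ and closed under predecessors. Since the solutions for the predecessors of $x$ are unique, Replacement gathers them.

This applies to $\in$, and to the relation on pairs in which $(u,v)\prec(x,y)$ means that $u\in x$ and $v\in y$. It also applies to the accessible part of a relation.

\begin{definition}
Let $R$ be a binary relation on a set $I$. Its \emph{accessible part} $\Acc(R)$ is the least $X\subseteq I$ such that, for all $i\in I$, if every $j\mathrel{R}i$ is in $X$, then $i\in X$.
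\end{definition}

If $i\in\Acc(R)$ and $j\mathrel{R}i$, then $j\in\Acc(R)$. By Separation, induction along $R$ on $\Acc(R)$ holds for all formulas.

\section{Boolean values}\label{values}

By an \emph{algebra} we mean a complete Boolean algebra: a partially ordered set in which all subsets have joins and meets, binary meets distribute over arbitrary joins, and each element $b$ has a complement $\lnot b$. We assume neither that equality is decidable nor that $0\neq1$. Complementation is an order-reversing involution, so the infinite De Morgan laws hold. The product of a set-indexed family of algebras is an algebra, with operations computed coordinatewise.

\begin{definition}
For an algebra $B$ and sets $x,y$, we define elements of $B$ by recursion on pairs:
\begin{align*}
\bv{x=y}_B &= \Bigl(\bigwedge_{u\in x}\bigvee_{v\in y}\bv{u=v}_B\Bigr)\wedge\Bigl(\bigwedge_{v\in y}\bigvee_{u\in x}\bv{u=v}_B\Bigr),\\
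\bv{x\in y}_B &= \bigvee_{v\in y}\bv{x=v}_B,\\
\bv{x<y}_B &= \bigvee_{v\in y}\bigwedge_{u\in x}\bv{u<v}_B.
\end{align*}
We write $x\in_B y$ for $\bv{x\in y}_B=1$, and consider the classes
\[
a^B=\{x\mid x\in_B a\},\qquad M_B(a)=\{x\mid \bv{x<a}_B=1\}.
\]
\end{definition}

The first two values are those of the atomic statements about the canonical names of $x$ and $y$ in the $B$-valued universe. The third expresses that $x$ has smaller rank than $y$. We drop the subscript when $B$ is clear.

These notions differ from ordinary equality and membership even when all algebras are considered. Let $p\subseteq\{\emptyset\}$ and $b=\bigvee_{u\in p}1$. Then $\bv{p=\{\emptyset\}}=b$ and $\bv{p=\emptyset}=\lnot b$. So $\{\emptyset,\{\emptyset\}\}$ and $P(\{\emptyset\})$ are equal with value $1$ in every algebra, while their actual equality is equivalent to excluded middle.

\begin{lemma}\label{basic}
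The following hold in every algebra.
\begin{enumerate}[\rm(1)]
\item $\bv{x=x}=1$. Hence $u\in x$ implies $u\in_B x$.
\item $\bv{x\in y}\le\bv{x<y}$. Hence $a^B\subseteq M_B(a)$.
\item $\bv{x=x'}\wedge\bv{x'<y}\le\bv{x<y}$.
\item $\bigvee_{v\in y}\bv{x<v}\le\bv{x<y}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows by $\in$-induction on $x$. Each of the others is proved by $\in$-induction on $y$.

For (2), let $v\in y$ and $u\in x$. Then $\bv{x=v}\le\bv{u\in v}\le\bv{u<v}$ by the inductive hypothesis. Take the meet over $u$ and then the join over $v$.

For (3), let $v\in y$ and $u\in x$. By distributivity and the inductive hypothesis,
\[
\bv{x=x'}\wedge\bigwedge_{u'\in x'}\bv{u'<v}\ \le\ \bigvee_{u'\in x'}\bigl(\bv{u=u'}\wedge\bv{u'<v}\bigr)\ \le\ \bv{u<v}.
\]
Again take the meet over $u$ and the join over $v$.

For (4), let $v\in y$ and $u\in x$. Then $\bv{x<v}\le\bigvee_{w\in v}\bv{u<w}\le\bv{u<v}$, the last step by the inductive hypothesis. Therefore $\bv{x<v}\le\bigwedge_{u\in x}\bv{u<v}\le\bv{x<y}$.
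\end{proof}

\begin{lemma}\label{descent}
If $u\in_B x$, then $\bv{x<y}\le\bigvee_{v\in y}\bv{u<v}$. In particular, if $u\in_B x$ and $x\in M_B(a)$, then $u\in M_B(a)$.
\end{lemma}
\begin{proof}
We have $\bigvee_{u'\in x}\bv{u=u'}=1$. So for $v\in y$, Lemma \ref{basic}(3) gives
\[
\bigwedge_{u'\in x}\bv{u'<v}\ \le\ \bigvee_{u'\in x}\bigl(\bv{u=u'}\wedge\bv{u'<v}\bigr)\ \le\ \bv{u<v}.
\]
The join over $v$ gives the first claim. The second follows by Lemma \ref{basic}(4).
\end{proof}

The next lemma justifies our terminology. Let $\Omega_{\lnot\lnot}$ be the algebra of $\lnot\lnot$-stable subsets of $\{\emptyset\}$. Its meets are intersections and its joins are double negations of unions.

\begin{lemma}\label{powell}
Let $B=\Omega_{\lnot\lnot}$. Then {\rm(DCom)} holds iff $a^B$ is a set for every $a$.
\end{lemma}
\begin{proof}
Here $x\in_B a$ means $\lnot\lnot\exists v\in a.\ \bv{x=v}=1$. Thus $\lnot\lnot\, x\in a$ implies $x\in a^B$, which gives the right-to-left direction.

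Assume (DCom) and proceed by $\in$-induction on $a$. By the inductive hypothesis and Replacement, $b=\bigcup_{v\in a}P(v^B)$ is a set. If $\bv{x=v}=1$, then $x\subseteq v^B$. So every $x\in a^B$ satisfies $\lnot\lnot\, x\in b$, and $a^B$ is a set.
\end{proof}

\section{Detecting accessibility}\label{acc}

\begin{definition}
Let $R$ be a relation on a set $I$ and let $B$ be an algebra. A family $(c_i)_{i\in I}$ of elements of $B$ is \emph{$R$-serial} if
\[
c_i\le\bigvee_{j\mathrel{R}i}c_j\qquad\text{for all } i\in I.
\]
We say that $B$ \emph{detects} $R$ if there is an $R$-serial family in $B$ such that, for all $i$, $c_i=0$ implies $i\in\Acc(R)$.
\end{definition}

A serial family is a $B$-valued subset of $I$ without a minimal element. Thus if $B$ detects $R$, then every element which looks accessible in the $B$-valued universe is in fact accessible.

\begin{lemma}\label{detectone}
For every relation $R$ on a set $I$ there is an algebra $B_R$, defined uniformly from $I$ and $R$, which detects $R$.
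\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of sequences $(i_0,\dots,i_n)$, $n\in\omega$, such that $i_{k+1}\mathrel{R}i_k$ for all $k<n$. Call $U\subseteq\Sigma$ \emph{open} if it is closed under extension of sequences. The open sets form a complete Heyting algebra. The set $D$ of sequences whose last entry is in $\Acc(R)$ is open. For open $U$, let $U^*$ be the Heyting implication from $U$ to $D$:
\[
U^*=\{s\in\Sigma\mid\text{for all } t\in\Sigma \text{ with } t\supseteq s,\ t\in U\to t\in D\}.
\]
The map $U\mapsto U^{**}$ is inflationary and idempotent, and it preserves finite intersections. Its fixed points therefore form a complete Heyting algebra $B_R$, in which meets are intersections, the join of $X$ is $(\bigcup X)^{**}$, and the least element is $D$. We have $U\cap U^*\subseteq D$ and $(U\cup U^*)^*=U^*\cap U^{**}=D$. So $U^*$ is a complement of $U$ in $B_R$, and $B_R$ is an algebra.

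Let $O_i$ be the open set of sequences in which $i$ occurs, and let $c_i=O_i^{**}$. If $c_i=D$, then the one-term sequence $(i)$ is in $D$, so $i\in\Acc(R)$.

It remains to show that the family is serial. Fix $i$ and let $U=\bigcup_{j\mathrel{R}i}O_j$. Take any $t=(i_0,\dots,i_n)$ in $U^*\cap O_i$, with $i_k=i$. We show that $t\in D$. There are two cases.
\begin{itemize}
\item $k<n$. Then $i_{k+1}\mathrel{R}i$, so $t\in U$. As $t\in U^*$, we get $t\in D$.
\item $k=n$. For every $j\mathrel{R}i$, the sequence $(i_0,\dots,i_n,j)$ extends $t$ and is in $U$, so it is in $D$. Thus every $j\mathrel{R}i$ is accessible. Hence $i$ is accessible and $t\in D$.
\end{itemize}
Therefore $O_i\subseteq U^{**}$, and $c_i\subseteq U^{**}\subseteq\bigvee_{j\mathrel{R}i}c_j$.
\end{proof}

\begin{corollary}\label{detectall}
For every set $I$, the algebra $B(I)=\prod_{S\subseteq I\times I}B_S$ detects all relations on $I$.
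\end{corollary}
\begin{proof}
Fix $R$. In any algebra, the pointwise join of all $R$-serial families is $R$-serial, so there is a greatest such family. Let $c_i\in B(I)$ have as its $S$-th coordinate the $i$-th member of the greatest $R$-serial family in $B_S$. Then $(c_i)_{i\in I}$ is $R$-serial. If $c_i=0$, then by looking at the coordinate $R$ we see that every $R$-serial family in $B_R$ vanishes at $i$. By Lemma \ref{detectone}, $i\in\Acc(R)$.
\end{proof}

\section{Boundedness}\label{bounded}

\subsection{Types}

\begin{definition}
For sets $v$ and $x$, we define by recursion a set $T_v$ and a function $\tp_v(x)$ with domain $v$:
\[
T_v=\prod_{w\in v}P(T_w),\qquad \tp_v(x)(w)=\{\tp_w(u)\mid u\in x\}.
\]
For a set $a$, let $A$ be the transitive closure of $\{a\}$ and let $I_a=\prod_{v\in A}T_v$. The \emph{type of $x$ over $a$} is $\tau_a(x)=(\tp_v(x))_{v\in A}$.
\end{definition}

By $\in$-induction on $v$ we have $\tp_v(x)\in T_v$. So $\tau_a$ maps the whole universe into the set $I_a$. No algebra is involved in this definition.

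\begin{lemma}\label{types}
If $\tp_v(x)=\tp_v(x')$, then $\bv{x<v}_B=\bv{x'<v}_B$ for every algebra $B$.
\end{lemma}
\begin{proof}
By $\in$-induction on $v$. Let $w\in v$. For every $u\in x$ there is $u'\in x'$ with $\tp_w(u)=\tp_w(u')$, and conversely. By the inductive hypothesis,
\[
\{\bv{u<w}\mid u\in x\}=\{\bv{u'<w}\mid u'\in x'\}.
\]
These two sets have the same meet. Taking the join over $w\in v$ gives the claim.
\end{proof}

\subsection{The boundedness theorem}

\begin{theorem}[Boundedness]\label{main}
Suppose that $B$ detects all relations on $I_a$. Then $M_B(a)$ is a set, and all of its elements are accessible for the relation $\in_B$ on it.
\end{theorem}
\begin{proof}
Write $M$ for $M_B(a)$ and $\tau$ for $\tau_a$, and let $A$ be the transitive closure of $\{a\}$. By Separation, the following defines a relation on $I_a$:
\[
j\mathrel{R}i\quad\equiv\quad\exists x\in M\ \exists u.\ u\in_B x\ \land\ \tau(x)=i\ \land\ \tau(u)=j.
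\]
Let $(c_i)$ be a family which shows that $B$ detects $R$. We claim that for all $v\in A$ and all sets $x$,
\begin{equation}\label{vanish}
c_{\tau(x)}\wedge\bv{x<v}=0.
\end{equation}
The proof is by $\in$-induction on $v$. Take any $x$ and any $j\mathrel{R}\tau(x)$. There are $x'$ and $u\in_B x'$ such that $\tau(x')=\tau(x)$ and $\tau(u)=j$. By Lemmas \ref{types} and \ref{descent},
\[
\bv{x<v}=\bv{x'<v}\le\bigvee_{w\in v}\bv{u<w}.
\]
Each $w\in v$ is in $A$, so the inductive hypothesis gives
\[
c_j\wedge\bv{x<v}\ \le\ \bigvee_{w\in v}\bigl(c_{\tau(u)}\wedge\bv{u<w}\bigr)=0.
\]
This holds for every $j\mathrel{R}\tau(x)$. Since the family is serial, \eqref{vanish} follows.

Now let $x\in M$. Taking $v=a$ in \eqref{vanish}, we get $c_{\tau(x)}=0$, so $\tau(x)\in\Acc(R)$. By recursion on $\Acc(R)$, define sets
\[
W_i=P\Bigl(\bigcup_{j\mathrel{R}i}W_j\Bigr).
\]
We show by $\in$-induction on $x$ that $x\in M$ implies $x\in W_{\tau(x)}$. Let $x\in M$ and $u\in x$. Then $u\in_B x$, so $u\in M$ by Lemma \ref{descent}, and $\tau(u)\mathrel{R}\tau(x)$. By the inductive hypothesis, $u\in W_{\tau(u)}$. Thus $x\in W_{\tau(x)}$.

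Therefore $M$ is contained in $\bigcup_{i\in\Acc(R)}W_i$, which is a set by Replacement.

Finally, $u\in_B x\in M$ implies $\tau(u)\mathrel{R}\tau(x)$. So by induction on $i\in\Acc(R)$, every $x\in M$ with $\tau(x)=i$ is accessible for $\in_B$.
\end{proof}

\begin{corollary}[Double complement]\label{local}
For every set $a$ there is an algebra $B$, namely $B(I_a)$, such that $M_B(a)$ and $a^B$ are sets.
\end{corollary}
\begin{proof}
By Corollary \ref{detectall}, Theorem \ref{main} and Lemma \ref{basic}(2).
\end{proof}

\subsection{Consequences for Collection}

Write $x\ll y$ if $\bv{x<y}_B=1$ for every algebra $B$, and $x\approx y$ if $\bv{x=y}_B=1$ for every algebra $B$. Classically, a class is a set iff its ranks are bounded. This criterion survives in \izfr\ in the following form.

\begin{corollary}\label{criterion}
A class $C$ is a set iff there is $a$ such that $x\ll a$ for all $x\in C$.
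\end{corollary}
\begin{proof}
If $C$ is a set, take $a=C$ and use Lemma \ref{basic}(1,2). Conversely, $C\subseteq M_B(a)$ for the algebra $B$ of Corollary \ref{local}.
\end{proof}

\begin{corollary}[Collection under Boolean uniqueness]\label{coll}
Suppose that $\forall x\in a\ \exists y.\ \phi(x,y)$, and that for $x\in a$, $\phi(x,y)$ and $\phi(x,y')$ imply $y\approx y'$. Then $\{y\mid\exists x\in a.\ \phi(x,y)\}$ is a set.
\end{corollary}
\begin{proof}
Let $x\in a$ and $\phi(x,y')$. Every $y$ with $\phi(x,y)$ satisfies $y\ll\{y'\}$ by Lemma \ref{basic}(2). So the class $C_x=\{y\mid\phi(x,y)\}$ is a set. This set is uniquely determined by $x$, and Replacement and Union give the claim.
\end{proof}

Without any uniqueness assumption we still obtain a negative form of Collection.

\begin{corollary}\label{weakcoll}
Suppose that $\forall x\in a\ \exists y.\ \phi(x,y)$. Then there is $b$ such that
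\[
\forall x\in a.\ \lnot\,\forall y.\ (\phi(x,y)\to b\ll y).
\]
\end{corollary}
\begin{proof}
For $x\in a$, the class $m_x=\{z\mid\forall y.\ \phi(x,y)\to z\ll y\}$ is a set by Corollary \ref{criterion}. By Replacement, $b=\bigcup_{x\in a}m_x$ is a set. If $b\in m_x$ for some $x\in a$, then $b\in b$, which contradicts (IND).
\end{proof}

With excluded middle, the conclusion says that every $x\in a$ has a witness of rank at most that of $b$.

\section{No algebra works for all sets}\label{indep}

In this section we work in ZF and assume that every limit ordinal has cofinality $\omega$. By a theorem of Gitik \cite{gitik}, this theory is consistent if ZFC with a proper class of strongly compact cardinals is.

We construct a Heyting-valued model containing a relation $R_\kappa$ for each ordinal $\kappa$. In any algebra of the model, the values of ``the root of $R_\kappa$ is not accessible'' will be pairwise disjoint, so one of them is $0$. The corresponding relation yields a proper class of sets which the algebra identifies.

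\subsection{The model}

Let $H$ be the complete Heyting algebra of subsets of $\omega^{<\omega}$ closed under extension, and let $V^H$ be the $H$-valued universe. Its elements, the \emph{names}, are functions from sets of names to $H$. All axioms of IZF are valid in $V^H$ \cite{grayson}; the proof does not use choice.

For $p\in\omega^{<\omega}$, we write $p\Vdash\phi$ if $p$ belongs to the $H$-value of $\phi$. This relation satisfies Kripke's clauses. The brackets $\bv{\ }$ keep their earlier meaning, now inside $V^H$. We use the following standard facts.
\begin{itemize}
\item If $p\Vdash\exists x.\ \phi(x)$, then $p\Vdash\phi(x)$ for some name $x$. If $p\Vdash y\in X$, then $p\Vdash y=x$ for some $x\in\dom(X)$.
\item Each set $x$ has a canonical name $\check x$. Quantifiers bounded by $\check x$ range over the names $\check y$ with $y\in x$. A bounded statement about canonical names is forced everywhere if it is true of the corresponding sets, and nowhere otherwise.
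\end{itemize}
Let $G$ be the name which assigns to each $\check p$ the set of extensions of $p$. Then $p'\Vdash\check p\in G$ iff $p\subseteq p'$. From now on we omit the checks.

\begin{lemma}\label{pigeon}
Let $X$ be a name. Suppose that $t_\alpha$ denotes an object of $V^H$ defined uniformly in the ordinal $\alpha$, and that $p\Vdash t_\alpha\in X$ for all $\alpha$. Then $p\Vdash t_\alpha=t_\beta$ for some $\alpha<\beta$.
\end{lemma}
\begin{proof}
Each set $D_\alpha=\{x\in\dom(X)\mid p\Vdash t_\alpha=x\}$ is nonempty. The ordinals do not inject into $P(\dom(X))$, so $D_\alpha=D_\beta$ for some $\alpha<\beta$.
\end{proof}

\subsection{Trees of ladders}

A \emph{ladder} for an ordinal $\alpha>0$ is a function $f:\omega\to\alpha$ such that for every $\beta<\alpha$ there is $k$ with $\beta\le f(k)$. The only ladder for $0$ is the constant function $0$. By our assumption, every ordinal has a ladder.

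\begin{definition}
For an ordinal $\kappa$, let $Q_\kappa$ be the set of finite sequences $((\alpha_j,f_j))_{j<n}$, including the empty one, such that for all $j<n$:
\begin{itemize}
\item $f_j$ is a ladder for $\alpha_j$,
\item if $j=0$, then $\alpha_j=\kappa$,
\item if $j=2^i(2k+1)$, then $\alpha_j=f_i(k)$.
\end{itemize}
We write $\alpha_j(q)$ for the $j$-th ordinal of $q$, and $|q|$ for its length.
\end{definition}

In the last clause $i<j$. So each ordinal in the sequence is determined by the earlier entries and is at most $\kappa$. Since ladders exist, every $q\in Q_\kappa$ has a one-step extension in $Q_\kappa$.

Fix $p\in\omega^{<\omega}$. For $q\in Q_\kappa$ of length $n$, let $\pi(q)$ be $p$ followed by $e_0,\dots,e_{n-1}$. Here $e_l$ is the natural number which codes, in a fixed injective coding, the finite set
\[
\{(i,j)\mid i,j\le l,\ \alpha_i(q)<\alpha_j(q)\}.
\]
The map $\pi$ preserves extension, and $\pi(\emptyset)=p$. If $r\in Q_\kappa$, $r'\in Q_{\kappa'}$ and $\pi(r)=\pi(r')$, then the ordinals of $r$ and $r'$ are ordered in the same way.

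Inside $V^H$, define a relation $R_\kappa$ on $Q_\kappa$, and sets $z_\kappa(q,\beta)$ by recursion on $\beta$:
\begin{align*}
r\mathrel{R_\kappa}q\quad&\equiv\quad r\text{ is a one-step extension of } q\text{ and }\pi(r)\in G,\\
z_\kappa(q,\beta)\quad&=\quad\{z_\kappa(r,\gamma)\mid r\mathrel{R_\kappa}q,\ \gamma\in\beta\}.
\end{align*}

\begin{lemma}\label{distinct}
If $q,q'\in Q_\kappa$ and $\beta<\beta'$, then $\pi(q')\nVdash z_\kappa(q,\beta)=z_\kappa(q',\beta')$.
\end{lemma}
\begin{proof}
By induction on $\beta$. Suppose that $\pi(q')$ forces the equality, and let $r'\in Q_\kappa$ be a one-step extension of $q'$. Then $\pi(r')$ extends $\pi(q')$ and forces $r'\mathrel{R_\kappa}q'$. Hence
\[
\pi(r')\Vdash z_\kappa(r',\beta)\in z_\kappa(q',\beta')=z_\kappa(q,\beta).
\]
So there are $r\in Q_\kappa$ and $\gamma<\beta$ such that $\pi(r')\Vdash z_\kappa(r,\gamma)=z_\kappa(r',\beta)$. This contradicts the inductive hypothesis for $\gamma$.
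\end{proof}

\subsection{Ranks in an algebra}

Now let $B$ be a name such that $p$ forces ``$B$ is an algebra''. Inside $V^H$, at $p$, define elements of $B$ by recursion on $\nu$:
\[
s_\kappa(q,\nu)=\bigvee_{\rho\in\nu}\ \bigwedge_{r\mathrel{R_\kappa}q}s_\kappa(r,\rho).
\]
This is the value in $B$ of the statement that the $R_\kappa$-rank of $q$ is less than $\nu$.

\begin{lemma}\label{stable}
If $q\in Q_\kappa$ and $\beta,\beta'\ge\nu$, then
\[
p\Vdash s_\kappa(q,\nu)\le\bv{z_\kappa(q,\beta)=z_\kappa(q,\beta')}_B.
\]
\end{lemma}
\begin{proof}
By induction on $\nu$; we drop the subscript $\kappa$. Let $\rho<\nu$, and inside $V^H$ let $t=\bigwedge_{r\mathrel{R}q}s(r,\rho)$. Take $r\in Q$ and $\gamma<\beta$, and argue at a node above $p$ which forces $r\mathrel{R}q$. We find $v\in z(q,\beta')$ such that $t\le\bv{z(r,\gamma)=v}$.
\begin{itemize}
\item If $\gamma\le\rho$, then $\gamma<\beta'$ and we take $v=z(r,\gamma)$.
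\item If $\gamma>\rho$, we take $v=z(r,\rho)$. Then $t\le s(r,\rho)\le\bv{z(r,\gamma)=z(r,\rho)}$ by the inductive hypothesis.
\end{itemize}
The same argument applies with $\beta$ and $\beta'$ exchanged. So $p$ forces $t\le\bv{z(q,\beta)=z(q,\beta')}$, and the join over $\rho$ gives the claim.
\end{proof}

Apply Lemma \ref{pigeon} to the functions $s_\kappa(-,\nu)$, which belong to the internal set of functions from $Q_\kappa$ to $B$. We obtain $\mu<\lambda$ such that $p\Vdash s_\kappa(-,\mu)=s_\kappa(-,\lambda)$. Let $\mu_\kappa$ be the least $\mu$ for which there is such a $\lambda$, and put
\[
c^\kappa_q=\lnot s_\kappa(q,\mu_\kappa).
\]

\begin{lemma}\label{serial}
If $q\in Q_\kappa$ and $m>|q|$, then
\[
p\Vdash c^\kappa_q\le\bigvee\{c^\kappa_r\mid r\in Q_\kappa,\ r\supseteq q,\ |r|=m,\ \pi(r)\in G\}.
\]
\end{lemma}
\begin{proof}
With $\lambda>\mu_\kappa$ as above, $p$ forces
\[
\bigwedge_{r\mathrel{R_\kappa}q}s_\kappa(r,\mu_\kappa)\ \le\ s_\kappa(q,\lambda)=s_\kappa(q,\mu_\kappa).
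\]
Taking complements, we get the claim for $m=|q|+1$. The general case follows by induction on $m$.
\end{proof}

\begin{lemma}\label{disjoint}
Let $q\in Q_\kappa$ and $q'\in Q_{\kappa'}$ have the same length. If $\alpha_i(q)<\alpha_i(q')$ for some $i$, then $p\Vdash c^\kappa_q\wedge c^{\kappa'}_{q'}=0$.
\end{lemma}
\begin{proof}
By induction on $\alpha=\alpha_i(q)$, for all $q,q',i$ simultaneously. Let $f$ be the ladder for $\alpha_i(q')$ in the $i$-th entry of $q'$. Take $k$ such that $\alpha\le f(k)$, let $j=2^i(2k+1)$, and take $m>\max(j,|q|)$.

By Lemma \ref{serial} and distributivity, it suffices to consider extensions $r$ of $q$ and $r'$ of $q'$ of length $m$, and a node $p'\supseteq p$ which forces both $\pi(r)\in G$ and $\pi(r')\in G$, and to show that $p'\Vdash c^\kappa_r\wedge c^{\kappa'}_{r'}=0$.

The sequences $\pi(r)$ and $\pi(r')$ are initial segments of $p'$ of the same length, so they are equal. We have $\alpha_j(r')=f(k)<\alpha_i(r')$, and therefore also $\alpha_j(r)<\alpha_i(r)=\alpha$. Thus
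\[
\alpha_j(r)<\alpha\le f(k)=\alpha_j(r').
\]
The inductive hypothesis, applied to $r,r',j$, gives the claim.
\end{proof}

\begin{corollary}\label{somekappa}
There is $\kappa$ such that $p\Vdash s_\kappa(\emptyset,\mu_\kappa)=1$.
\end{corollary}
\begin{proof}
By Lemma \ref{pigeon} there are $\kappa<\kappa'$ such that $p\Vdash c^\kappa_\emptyset=c^{\kappa'}_\emptyset$. If $r\in Q_\kappa$ and $r'\in Q_{\kappa'}$ have length $1$, then $\alpha_0(r)=\kappa<\kappa'=\alpha_0(r')$. So Lemmas \ref{serial} and \ref{disjoint} give $p\Vdash c^\kappa_\emptyset\wedge c^{\kappa'}_\emptyset=0$. Hence $p\Vdash c^\kappa_\emptyset=0$.
\end{proof}

\begin{theorem}\label{global}
If {\rm ZF} + ``every limit ordinal has cofinality $\omega$'' is consistent, then so is {\rm IZF} + ``there is no algebra $B$ such that $a^B$ is a set for every $a$''.
\end{theorem}
\begin{proof}
We show that the sentence is valid in $V^H$. Otherwise there are a node $p$ and a name $B$ such that $p$ forces that $B$ is an algebra and that every $a^B$ is a set. Carry out the construction above for this $p$ and $B$, and take $\kappa$ from Corollary \ref{somekappa}. Let $X$ be a name such that
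\[
p\Vdash X=\{z_\kappa(\emptyset,\mu_\kappa)\}^B.
\]
By Lemma \ref{stable}, $p\Vdash z_\kappa(\emptyset,\mu_\kappa+\alpha)\in X$ for every ordinal $\alpha$. By Lemma \ref{pigeon} there are $\beta<\beta'$ such that $p\Vdash z_\kappa(\emptyset,\beta)=z_\kappa(\emptyset,\beta')$. As $p=\pi(\emptyset)$, this contradicts Lemma \ref{distinct}.
\end{proof}

With excluded middle, the two-element algebra satisfies $a^B=a$ for all $a$. So under the hypothesis of the theorem, the existence of an algebra which works for all sets is independent of IZF. Combining our two theorems, we also see that Corollary \ref{detectall} cannot be made uniform in $I$.

\begin{corollary}\label{nobarr}
Under the hypothesis of Theorem \ref{global}, it is consistent with {\rm IZF} that no algebra detects all relations.
\end{corollary}
\begin{proof}
If $B$ detects all relations, then every $a^B$ is a set, by Theorem \ref{main} and Lemma \ref{basic}(2).
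\end{proof}

We do not know whether the consistency of ZF alone suffices for Theorem \ref{global}.

\section{Related work}\label{related}

Friedman's interpretation of ZF in intuitionistic set theory \cite{friedman73} uses Collection, and Powell's \cite{powell} uses (DCom) instead. Grayson \cite{grayson} related Powell's inner model to the Boolean-valued universe over $\Omega_{\lnot\lnot}$; Lemma \ref{powell} is an elementary form of that connection. Friedman and \v{S}\v{c}edrov \cite{fs85} separated \izfr\ from IZF.

The closest work to ours is that of Jeon and Hanson \cite{jh}. They prove that (DCom) is independent of IZF, a result earlier announced by Hahanyan. They obtain double complements for the elements of $V_\omega$ from Power Set, and for $V_\omega$ itself from a semi-classical assumption. Corollary \ref{local} covers all sets with no extra assumption, at the price of changing the algebra. Theorem \ref{global} extends their independence result from $\Omega_{\lnot\lnot}$ to all algebras at once, under a stronger consistency hypothesis.

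Carneiro \cite{carneiro} studies the parallel question for the Calculus of Inductive Constructions. He proves the consistency of ZF there from excluded middle without choice, and reduces the use of excluded middle to a well-foundedness assumption on membership in its $\lnot\lnot$-stable reading. The second part of Theorem \ref{main} is a provable set-theoretic counterpart of that assumption, restricted to sets of bounded rank and with a different algebra.

The idea behind Section \ref{acc}, that inductive well-foundedness can be tested by adjoining a generic descending sequence, is known from topos theory; see Blass \cite{blass87}. Negation relative to a fixed proposition is the device of Friedman's translation \cite{friedman78}. Our types are a variant of Scott's back-and-forth invariants \cite{scott}. What we add is their use to choose the testing algebra before the relation to be tested is known. Barr's theorem \cite{barr} provides Boolean covers which are conservative for geometric logic, and Corollary \ref{nobarr} shows that IZF cannot provide one algebra which is similarly conservative for accessibility.

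Gitik's model was used by Blass \cite{blass83} to show that certain free infinitary algebras need not exist in ZF. Our trees of ladders exploit the same feature of that model, namely that all ordinals are generated by successors and countable suprema.

\end{document}
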